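\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cL}{\mathcal L}

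\begin{document}

\title[]{Strong Approximation with Brauer-Manin Obstruction for Pencils of Compact Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For pencils of homogeneous spaces of a fixed simply connected almost simple group, which may be compact at infinity, we prove that strong approximation with Brauer-Manin obstruction holds if and only if every bounded regular function is constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cao and Xu showed in \cite{CX} that the Brauer-Manin obstruction controls strong approximation on every smooth toric variety, with no hypothesis at the infinite places. For a semisimple group $G$ the situation is different. The theorem of Kneser and Platonov requires $G$ to be isotropic at an omitted place. This requirement is inherited by the theorems on homogeneous spaces in \cite{CTX} and \cite{BD}, on varieties with a dense orbit in \cite{Ca}, and on families of homogeneous spaces over the affine line in \cite{CTX1} and \cite{CTH}. For a family it is not a natural requirement: each compact fibre has finitely many integral points, but the total space can have many. Xu removed it in \cite{Xu} for the equations $q(x_1,\dots,x_n)=p(t)$ with $q$ a quadratic form. Here we treat all simply connected almost simple groups and all connected reductive stabilizers, and we find the exact condition which replaces isotropy.

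Throughout, $k$ is a number field with set of infinite places $\infty_k$, adeles $\A_k$ and finite adeles $\A_k^\infty$. The completion at a place $u$ is $k_u$; for finite $u$ its ring of integers is $O_u$ and its residue field is $\mathbb F_u$. For a $k$-variety $X$ we put $X(k_\infty)=\prod_{u\in\infty_k}X(k_u)$, and $X(\A_k)^{\Br}$ is the set of adelic points orthogonal to $\Br(X)$. For a connected component $C=\prod_{u\in \infty_k} C_u$ of $X(k_\infty)$ we put
$$X(\A_k)_C^{\Br}=X(\A_k)^{\Br}\cap (C\times X(\A_k^\infty)).$$
A function in $k[X]$ is called bounded on $C$ if it is bounded on every $C_u$. The letter $G$ always denotes a semisimple, simply connected, almost $k$-simple group over $k$, and $\fg$ is its Lie algebra. Thus $G(k_\infty)$ is connected, and the only $k$-ideals of $\fg$ are $0$ and $\fg$.

\begin{definition}
We say that $X$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_k$ on $C$ if $X(k)\cap C$ is dense in the projection of $X(\A_k)^{\Br}_C$ to $X(\A_k^\infty)$.
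\end{definition}

The varieties which we consider are the following.

\begin{definition}\label{pencil}
A pencil of homogeneous spaces of $G$ is a smooth geometrically integral $k$-variety $X$ with an action of $G$ and a $G$-invariant morphism $f:X\to\mathbb A^1$ such that

i) the generic fibre is a homogeneous space with connected reductive geometric stabilizers;

ii) every geometric fibre is integral and contains a dense orbit.
\end{definition}

Our main result reads as follows.

\begin{thm}\label{main}
Let $f:X\to\mathbb A^1$ be a pencil of homogeneous spaces of $G$, and let $C$ be a connected component of $X(k_\infty)$ with $X(\A_k)_C^{\Br}\neq\emptyset$. The following are equivalent.

(a) $X$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_k$ on $C$.

(b) Every function in $k[X]$ which is bounded on $C$ is constant.

(c) The function $f$ is unbounded on $C$ and, if $G(k_\infty)$ is compact, there is no $G$-equivariant $k$-morphism from $X$ to an affine homogeneous space of positive dimension.
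\end{thm}

In the absence of Brauer classes, this gives the integral Hasse principle for all integral models.

\begin{cor}
If $\Br(k)\to\Br(X)$ is surjective and (c) holds for some $C$, then $X(k)$ is dense in $X(\A_k^\infty)$.
\end{cor}

When $G(k_\infty)$ is not compact, Theorem \ref{main} is a variant of the theorem of Colliot-Th\'el\`ene and Harari \cite{CTH}. The new case is that of compact $G(k_\infty)$. Their theorem also allows the group to vary with $t$ and the special fibres to be merely split. We do not obtain these two extensions in the compact case, and we prove nothing about non-split fibres.

In the compact case the fibration method produces an integral point only on some model in the same genus as the given one. To reach the given model one has to understand the adelic orbit of a stabilizer in $G(k)\backslash G(\A_k)$. For semisimple stabilizers this can be done with Ratner's theorems at an auxiliary prime, as in the work of Ellenberg and Venkatesh \cite{EV} and of Gorodnik and Oh \cite{GO}. For tori it is a problem of Linnik type; see \cite{ELMV}, \cite{KWY} and \cite{OA} for results on particular groups, none of which is used here. We instead let the fibre approach a degenerate fibre at one auxiliary place, so that unipotent elements appear in the limit. Intermediate subgroups are then controlled by a colouring argument at further auxiliary places. Covering theorems were applied to torus orbits by McMullen \cite{Mc}, and that work suggested our use of the Hex theorem.

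The plan of the paper is the following.

In section 2, we study equivariant maps from a pencil to a representation. Under condition (c), we show that they grow at infinity and that some stabilizer contains a unipotent subgroup (Proposition \ref{growth}).

In section 3, we prove that a degenerating sequence of adelic orbits either meets a given open set or preserves rational subspaces of bounded height (Proposition \ref{dense}).

In section 4, we construct such a sequence by Harari's fibration method (Proposition \ref{fibre}), and we exclude the second possibility by the product formula.

In section 5, we apply the theorem to Hermitian matrices with prescribed characteristic polynomial (Example \ref{herm}). We also show that the second condition in (c) cannot be omitted (Example \ref{contre}).

\section{Structure of pencils of homogeneous spaces}

Let $f:X\to \mathbb A^1$ be a pencil of homogeneous spaces of $G$, and let $t$ be the coordinate of $\mathbb A^1$. The stabilizer of a point $x$ is denoted by $H_x$ and its Lie algebra by $\fh_x$. Let $X^\circ$ be the open set of points whose orbit has dimension $\dim X-1$.

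\begin{lem}\label{open}
i) The complement of $X^\circ$ has codimension at least $2$. The morphism $X^\circ\to\mathbb A^1$ is smooth and each of its geometric fibres is one orbit. The $\fh_x$ form a subbundle of $\fg\otimes\mathcal O_{X^\circ}$, and $k[X]^G=k[t]$.

ii) There is a dense open $U\subseteq\mathbb A^1$ such that $X_U=f^{-1}(U)$ lies in $X^\circ$ and the stabilizers of all its geometric points are connected, reductive and conjugate.

iii) If $w$ is a finite place and $y_n\to y$ in $X_U(k_w)$, then for large $n$ one has $H_{y_n}=\kappa_nH_y\kappa_n^{-1}$ with $\kappa_n\to1$ in $G(k_w)$.
\end{lem}

\begin{proof}
i) The morphism $f$ is flat and surjective. The set $X^\circ$ contains the generic fibre and meets every geometric fibre in its dense orbit, which is reduced and hence smooth. The $\fh_x$ are the fibres of the kernel of the surjection from $\fg\otimes\mathcal O_{X^\circ}$ to the relative tangent bundle. An invariant function lies in $k(t)$, and it has no pole because $f$ is surjective.

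ii) The stabilizers are connected and reductive on a dense open set. They are conjugate on a smaller $G$-stable dense open set by a theorem of Richardson (Theorem 7.1 in \cite{PV}). Such a set contains $X_U$ for some $U$.

iii) The morphism $x\mapsto\fh_x$ maps $X_U$ to a single $G$-orbit in a Grassmannian. The orbit map is smooth, so it is open on $k_w$-points.
\end{proof}

For a representation $V$ of $G$ over $k$, let $M(V)$ be the $k[t]$-module of equivariant morphisms $X\to V$. By Lemma \ref{open}, it does not change when $X$ is replaced by $X^\circ$.

\begin{lem}\label{cov}
The module $M(V)$ is free of finite rank. If $s_1,\dots,s_e$ is a basis, then the vectors $s_i(x)$ are linearly independent for all $x\in X^\circ$, and they span $V^{H_x}$ for $x\in X_U$.
\end{lem}

\begin{proof}
The formation of $M(V)$ commutes with flat base change. Choose an affine \'etale surjective $B\to\mathbb A^1$ over which $X^\circ$ has a section. Evaluation along the section embeds $M(V)\otimes_{k[t]}k[B]$ in $V\otimes_k k[B]$, because the fibres of $X^\circ$ are orbits. So $M(V)$ is finitely generated and torsion free. Passing to the geometric generic fibre, one sees that its rank is $\dim V^{H_x}$ for $x\in X_U$.

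If a $\bar k$-linear combination of the $s_i$ vanishes at $x\in X^\circ(\bar k)$, then it vanishes on the fibre of $X^\circ$ through $x$. This fibre is reduced, so the combination is divisible by $t-f(x)$ in $M(V)\otimes_k\bar k$. Hence its coefficients are zero.
\end{proof}

In the rest of this section we assume that $G(k_\infty)$ is compact, so that $k$ is totally real. We also assume that, for some $v_0\in\infty_k$, the fibre $X_t$ has a $k_{v_0}$-point for all large positive $t\in k_{v_0}$. We only consider subrepresentations $V$ of the exterior powers of $\fg$. The negative of the Killing form induces on $V$ an invariant totally positive definite quadratic form $q$, with bilinear form $q(\ ,\ )$. For $s,s'\in M(V)$ one has $q(s,s')\in k[t]$. The next lemma is the classical reduction of quadratic forms over $k[t]$.

\begin{lem}\label{red}
There is a basis $s_1,\dots,s_e$ of $M(V)$ with the following properties, where $d_i=\deg q(s_i)$. The polynomial $\det(q(s_i,s_j))$ has degree $\sum d_i$, and there is $c>0$ such that
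$$q\Big(\sum_i a_is_i(x)\Big)\geq c\sum_i a_i^2f(x)^{d_i}$$
for all $a_i\in k_{v_0}$ and all $x\in X(k_{v_0})$ with $f(x)$ large and positive.
\end{lem}

\begin{proof}
By Lemma \ref{cov}, the Gram matrix of any basis is positive definite for large positive $t\in k_{v_0}$. Choose a basis with $\sum d_i$ minimal. By the Cauchy-Schwarz inequality the limits
$$m_{ij}=\lim_{t\to+\infty}t^{-(d_i+d_j)/2}q(s_i,s_j)$$
exist. They lie in $k$ and vanish when $d_i+d_j$ is odd. If $(m_{ij})$ is singular, its kernel contains a non-zero $(c_i)\in k^e$ such that the $d_i$ with $c_i\neq0$ all have the same parity. Let $d_j$ be the largest of them. Replacing $s_j$ by $\sum c_it^{(d_j-d_i)/2}s_i$ lowers $d_j$, against minimality. So $(m_{ij})$ is positive definite at $v_0$, and both assertions follow.
\end{proof}

\begin{prop}\label{growth}
Suppose that there is no equivariant $k$-morphism from $X$ to an affine homogeneous space of positive dimension.

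i) If $V^G=0$, then all the $d_i$ in Lemma \ref{red} are positive.

ii) There is $z\in X^\circ(\bar k)$ such that $\fh_z$ contains a non-zero nilpotent element.
\end{prop}

\begin{proof}
We first show that an element $s\in M(V)$ with $q(s)$ constant is a constant map to $V^G$. Such an $s$ is bounded on $X(k_{v_0})$. For $I\in k[V]^G$, the polynomial $I(s)\in k[t]$ is therefore bounded on a half-line, hence constant. So $s$ maps $X$ into the fibre of $V\to V/\!/G$ over a $k$-point. This fibre contains a unique closed orbit $Y$, which is defined over $k$. Since $G(k_{v_0})$ is compact, every vector of $V\otimes k_{v_0}$ has a Zariski closed orbit (see \cite{Bi}). As $X(k_{v_0})$ is Zariski dense in $X$, one gets $s(X)\subseteq Y$. By hypothesis $Y$ is a point. This proves the claim, and i) follows.

Suppose that ii) is false. Then $\fh_z$ is the Lie algebra of a torus for every $z\in X^\circ(\bar k)$, so the Killing form is non-degenerate on $\fh_z$. Let $d=\dim\fh_z$.

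If $d>0$, take $V=\bigwedge^d\fg$. The generic stabilizer is a torus and acts trivially on its own Lie algebra. So the $s\in M(V)$ with $s(x)\in\bigwedge^d\fh_x$ for all $x\in X^\circ$ form a saturated submodule of rank one. A generator $s$ vanishes nowhere on $X^\circ$ by Lemma \ref{cov}. Hence $q(s)$ has no root and is constant. By the claim $\fh_z$ is an abelian ideal of $\fg\otimes \bar k$, which is absurd.

If $d=0$, take $V=\fg$. By Lemma \ref{cov} the $s_i(x)$ form a basis of $V$ at every point of $X^\circ$, so $\det(q(s_i,s_j))$ has no root. Then $\sum d_i=0$, which contradicts i).
\end{proof}

\section{Adelic orbits in compact groups}

In this section $G(k_\infty)$ is compact and $r=\dim G$. Then $G$ is $k$-anisotropic, and $G(\A_k)=G(k)\mathcal F$ for a compact set $\mathcal F$. We fix

$\bullet$ a finite place $v$ with $k_v=\Q_p$ and a non-zero nilpotent element $\nu\in\fg\otimes k_v$;

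$\bullet$ a compact open subgroup $K_f$ of $G(\A_k^\infty)$, and $K=G(k_\infty)\times K_f$.

A basis of $\fg$ defines maximum norms $\|\cdot\|_u$ on the exterior powers of $\fg\otimes k_u$. By a \emph{subspace} we mean a $k$-subspace of $\fg$ other than $0$ and $\fg$. For a subspace $\fl$, let $\omega_\fl$ be a generator of $\bigwedge^{\dim\fl}\fl$. Using the adjoint action, we define for $g\in G(\A_k)$
$$\hgt(\fl,g)=\prod_u\|g_u^{-1}\omega_\fl\|_u,\qquad
\delta(\fl,g)=\dist\big(\nu,g_v^{-1}(\fl\otimes k_v)\big)=\frac{\|\nu\wedge g_v^{-1}\omega_\fl\|_v}{\|g_v^{-1}\omega_\fl\|_v},$$
and
$$\cL(g;R,\epsilon)=\{\fl:\ \hgt(\fl,g)\leq R,\ \ \delta(\fl,g)\leq\epsilon\}.$$
Both functions are continuous in $g$, and they are unchanged when $(\fl,g)$ is replaced by $(\gamma\fl,\gamma g)$ with $\gamma\in G(k)$. Multiplying $g$ on the right by an element of a fixed compact set changes all heights by a bounded factor. It follows that heights are bounded below by a constant $h_0>0$. By Northcott's theorem,
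\begin{equation}\label{north}
\text{for each $R$, only finitely many $\fl$ satisfy $\hgt(\fl,g)\leq R$ for some $g\in\mathcal F$.}
\end{equation}

\begin{lem}\label{cap}
For every $R$ there is $R'\geq R$ with the following property. For every $\epsilon'>0$ there is $\epsilon\in(0,\epsilon']$ such that, for all $g$, the intersection of any non-empty family of members of $\cL(g;R,\epsilon)$ belongs to $\cL(g;R',\epsilon')$.
\end{lem}

\begin{proof}
One may assume $g\in\mathcal F$. By (\ref{north}) there are finitely many families $(\fl_j)$ to consider, and this gives $R'$. Since $\fg/\bigcap\fl_j\to\bigoplus\fg/\fl_j$ is injective, the distance from $\nu$ to $g_v^{-1}(\bigcap\fl_j\otimes k_v)$ is at most $c\epsilon$, where $c$ depends only on $R$. If $c\epsilon<\min(\epsilon',\|\nu\|_v)$, the intersection is non-zero and belongs to $\cL(g;R',\epsilon')$.
\end{proof}

Let $E_d(R,\epsilon)$ be the set of $g$ such that $\cL(g;R,\epsilon)$ has a member of dimension at most $d$. The upper density of a subset of $k_v$ is taken with respect to Haar measure and large balls containing $0$. The next lemma is a version of the linearization method of Dani and Margulis \cite{DM} (see also \cite{To} and \cite{GO}).

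\begin{lem}\label{avoid}
For all $d\geq0$ and $R,\eta>0$ there are $\epsilon>0$ and $R^*$ such that, whenever $\cL(g;R^*,0)=\emptyset$, the set of $\sigma\in k_v$ with $g\exp(\sigma\nu)\in E_d(R,\epsilon)$ has upper density at most $\eta$.
\end{lem}

\begin{proof}
We argue by induction on $d$, the set $E_0(R,\epsilon)$ being empty. Put $g(\sigma)=g\exp(\sigma\nu)$. For a subspace $\fl$ of dimension $d$, put
$$F_\fl(\sigma)=R^{-1}\hgt(\fl,g(\sigma))\cdot\max\{1,\ \epsilon^{-1}\delta(\fl,g(\sigma))\}.$$
This is a maximum of positive multiples of absolute values of polynomials in $\sigma$, of degree at most some $D$ depending only on $G$. So there is $c$ depending only on $D$ and $p$ such that
\begin{equation}\label{good}
\big|\{\sigma\in B: F_\fl(\sigma)\leq1\}\big|\leq c\,(\sup\nolimits_BF_\fl)^{-1/D}\,|B|
\end{equation}
for every ball $B$ (see \cite{KT}).

Choose $\Lambda>1$ with $cp\Lambda^{-1/D}\leq\eta/2$. Let $R'$ be attached to $\Lambda R$ by Lemma \ref{cap}. Let $\epsilon'$ and $R^*$ be given by the induction hypothesis for $(d-1,R',\eta/2)$. If $F_\fl(\sigma)\leq\Lambda$, then $\fl\in\cL(g(\sigma);\Lambda R,\Lambda R\epsilon/h_0)$. By Lemma \ref{cap} we can therefore choose $\epsilon\leq\epsilon'$ so that
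\begin{equation}\label{two}
\fl\neq\fl',\quad F_\fl(\sigma)\leq\Lambda,\quad F_{\fl'}(\sigma)\leq\Lambda\quad\Longrightarrow\quad g(\sigma)\in E_{d-1}(R',\epsilon').
\end{equation}

Suppose that $F_\fl\leq\Lambda$ on all of $k_v$. Then the polynomial map $\sigma\mapsto\exp(-\sigma\nu)g_v^{-1}\omega_\fl$ is constant. Hence $g_v\nu\in\mathfrak n\otimes k_v$, where $\mathfrak n$ is the annihilator of $\omega_\fl$ in $\fg$. One has $\mathfrak n\neq\fg$ because $\fl$ is not an ideal, and $\hgt(\mathfrak n,g)$ is bounded in terms of $\Lambda R$ by (\ref{north}). After enlarging $R^*$, this contradicts $\cL(g;R^*,0)=\emptyset$.

Thus every $\sigma$ with $F_\fl(\sigma)\leq1$ lies in a maximal ball on which $F_\fl\leq\Lambda$. Call such a ball an $\fl$-ball. Applying (\ref{good}) to the next larger ball, we see that $\{F_\fl\leq1\}$ fills a proportion at most $\eta/2$ of each $\fl$-ball. Only finitely many $\fl$ have $F_\fl(0)\leq\Lambda$. So if $B\ni0$ is a large enough ball, every $\fl$-ball which meets $B$ is contained in $B$.

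Let $\sigma\in B$ satisfy $g(\sigma)\in E_d(R,\epsilon)\setminus E_{d-1}(R',\epsilon')$. Then $F_\fl(\sigma)\leq1$ for some $\fl$ of dimension $d$. Let $B_\sigma$ be the $\fl$-ball containing $\sigma$. If two such balls $B_\sigma$ and $B_{\sigma'}$ meet, one contains the other. By (\ref{two}) they then belong to the same $\fl$, and so they coincide. Hence these $\sigma$ fill a proportion at most $\eta/2$ of $B$. Adding the bound for $E_{d-1}(R',\epsilon')$ completes the proof.
\end{proof}

We use the following case of the orbit closure theorem of Ratner \cite{Ra}, in the arithmetic form given by Tomanov (Theorem 1 in \cite{To}). Let $\mathbf G$ be a semisimple $\Q$-group with $\mathbf G(\mathbb R)$ compact, $\Gamma\subset\mathbf G(\Q)$ a $\{p,\infty\}$-arithmetic subgroup, $\mathcal U\subset\mathbf G(\Q_p)$ a one-parameter unipotent subgroup, and $g\in\mathbf G(\Q_p)$. Then the closure of $\Gamma g\,\mathcal U$ is $\Gamma P'g$, where $P'$ contains $g\,\mathcal Ug^{-1}$ and has finite index in $\mathbf P(\Q_p)$ for some $\Q$-subgroup $\mathbf P$.

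\begin{lem}\label{ratner}
There is $R$ such that $\cL(g;R,0)\neq\emptyset$ whenever $g\exp(k_v\nu)$ does not meet $G(k)K$.
\end{lem}

\begin{proof}
For $m\geq1$ let $\epsilon_m$ be given by Lemma \ref{avoid} for $(r-1,m,2^{-m-1})$. Suppose that the assertion is false. By Lemma \ref{avoid}, for each $j$ some orbit of $\exp(k_v\nu)$ misses $G(k)K$ and contains a point $g_j$ outside $\bigcup_{m\leq j}E_{r-1}(m,\epsilon_m)$. We may assume that $g_j\in\mathcal F$ and $g_j\to g$. Since $G(k)K$ is open, it does not meet $g\exp(k_v\nu)$. If $\delta(\fl,g)=0$ for some subspace $\fl$, then $E_{r-1}(m,\epsilon_m)$ is a neighbourhood of $g$ for $m>\hgt(\fl,g)$, which is impossible.

Let $\mathbf G=\Res_{k/\Q}G$, and let $\mathfrak m$ be the smallest $\Q$-subspace of $\fg$ such that $\mathfrak m\otimes_\Q\Q_p$ contains the vector $g_v\nu\in\fg\otimes_kk_v\subseteq\fg\otimes_\Q\Q_p$. Every $\alpha\in k^\times$ multiplies this vector by a scalar in $\Q_p$, so $\alpha\mathfrak m=\mathfrak m$. By the previous paragraph $\mathfrak m=\fg$.

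Choose a compact open subgroup $K^p\subset K_f$ of the finite adelic points of $\mathbf G$ away from $p$, and let $\Gamma=\mathbf G(\Q)\cap K^p$. The group $G(k_v)$ is not compact, so $G(k)G(k_v)$ is dense in $G(\A_k)$ by strong approximation (Theorem 7.12 in \cite{PR}). We may therefore assume $g\in\mathbf G(\Q_p)$. In the orbit closure theorem one has $\mathbf P=\mathbf G$, since $\mathfrak m=\fg$. The group $G(k_v)$ is generated by one-parameter unipotent subgroups, which are divisible, so it lies in $P'$. As $\Gamma G(k_v)$ is dense in $\mathbf G(\Q_p)$, so is $\Gamma g\exp(k_v\nu)$. Hence $g\exp(k_v\nu)$ meets $G(k)K$, a contradiction.
\end{proof}

The following lemma turns proximity to a subspace into exact invariance. It rests on the Hex theorem \cite{Ga}: if $\{0,\dots,N\}^r$ is coloured with $r$ colours, then two opposite faces are joined by a path of one colour. Here two points are adjacent if their distance in the maximum norm is $1$. For a finite place $w$ we fix a uniformizer $\pi_w$. A non-trivial $k$-torus is called $k$-simple if it has no proper non-trivial $k$-subtorus.

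\begin{lem}\label{hex}
Let $w_1,\dots,w_r$ be distinct finite places different from $v$, and let $\mathcal K\subset G(\A_k)$ be compact. For every $R$ there is $R'$ such that for every $\epsilon'>0$ there is $\epsilon>0$ with the following property.

Let $g\in G(\A_k)$ and let $T\subset G$ be a $k$-simple torus. For each $i$, let $\lambda_i$ be a non-trivial cocharacter of $T$ over $k_{w_i}$ such that $a_i=\lambda_i(\pi_{w_i})\in T(\A_k)$ satisfies $g^{-1}a_ig\in\mathcal K$. Put $a^m=\prod a_i^{m_i}$ for $m\in\Z^r$. Let $\mathcal S$ be a set of $k$-linear subspaces of $\fg$ closed under intersection. If $\mathcal S$ meets $\cL(a^mg;R,\epsilon)$ for all $m\in\Z^r$, then $\mathcal S\cap\cL(g;R',\epsilon')$ has a $T$-stable member.
\end{lem}

\begin{proof}
The number $\delta(\fl,a^mg)$ does not depend on $m$. There is $c\geq1$, depending only on $\mathcal K$, such that $\hgt(\fl,a^{m'}g)\leq c\hgt(\fl,a^mg)$ for adjacent $m$ and $m'$. Take $R'$ and $\epsilon$ from Lemma \ref{cap} applied to $c^rR$. For $0\leq j\leq r$, let $\fl_j(m)$ be the intersection of all members of $\mathcal S\cap\cL(a^mg;c^jR,\epsilon)$. Then
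$$\fl_0(m)\supseteq\fl_1(m)\supseteq\dots\supseteq\fl_r(m)$$
are members of $\mathcal S\cap\cL(a^mg;R',\epsilon')$. By dimension, $\fl_j(m)=\fl_{j+1}(m)$ for some $j<r$. Colour $m$ with the least such $j$. If adjacent points $m$ and $m'$ both have colour $j$, then
$$\fl_j(m)=\fl_{j+1}(m)\subseteq\fl_j(m'),$$
and equality holds by symmetry. By the Hex theorem, for every $N$ there are $m_N,m_N'\in\Z^r$ at distance at least $N$ and a subspace $\fl_N\in\mathcal S$ which lies in both $\cL(a^{m_N}g;R',\epsilon')$ and $\cL(a^{m'_N}g;R',\epsilon')$.

The torus $T$ is anisotropic, so $a^{m_N}=\tau_Nc_N$ with $\tau_N\in T(k)$ and $c_N$ in a compact subset of $T(\A_k)$. The heights of $\tau_N^{-1}\fl_N$ at $g$ and at $a^{m_N'-m_N}g$ are then bounded independently of $N$. By Northcott's theorem, $\tau_N^{-1}\fl_N$ is one subspace $\fl$ for infinitely many $N$. So $\hgt(\fl,a^mg)$ is bounded on an infinite set of $m$.

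Suppose that a non-trivial weight $\chi$ of $T$ occurs in $\omega_\fl$. Its Galois conjugates occur too. Their sum is zero because $T$ is anisotropic, and they span the character group over $\Q$ because $T$ is $k$-simple. For each $i$, their pairings with $\lambda_i$ therefore take both signs. Hence $\|g_{w_i}^{-1}a_i^{-n}\omega_\fl\|_{w_i}\to\infty$ as $|n|\to\infty$. This forces $\hgt(\fl,a^mg)\to\infty$ as $m\to\infty$, a contradiction.

So $T$ fixes $\omega_\fl$. For the above $N$ one gets $\fl=\fl_N\in\mathcal S$ and $\hgt(\fl,g)=\hgt(\fl,a^{m_N}g)\leq R'$.
\end{proof}

\begin{prop}\label{dense}
Let $W$ be a set of $r^3$ finite places different from $v$. For $w\in W$, let $A_w\subset G_{k_w}$ be a split torus and $\mathcal K_w\subset G(k_w)$ a compact open subgroup. Let $H_n\subset G$ be connected reductive $k$-subgroups and $g_n\in G(\A_k)$. Put $H'_{n,u}=g_{n,u}^{-1}H_{n}g_{n,u}\subset G_{k_u}$. Assume that

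i) $\dist(\nu,\Lie H'_{n,v})\to0$;

ii) for $w\in W$, some maximal torus of $H'_{n,w}$ is conjugate to $A_w$ under $\mathcal K_w$;

iii) $H_n(\A_k)g_n$ does not meet $G(k)K$.

\noindent Then there is $R$ such that, for all large $n$, the group $H_n$ stabilizes a subspace $\fl$ with $\hgt(\fl,g_n)\leq R$.
\end{prop}

\begin{proof}
By i) we may assume $H_n\neq1$. We first choose tori which generate $H_n$. The variety of maximal tori of $H_n$ is smooth and $k$-rational, so it satisfies weak approximation. By ii), the maximal $k$-tori $T$ such that $g_{n,w}^{-1}Tg_{n,w}$ is $\mathcal K_w$-conjugate to $A_w$ for all $w\in W$ are Zariski dense in this variety. They therefore generate $H_n$, and by dimension at most $r$ of them suffice.

For such a $T$, the cocharacter lattice with the Killing form is isometric to that of $A_w$. The Galois group acts through the finite group of isometries of this lattice, so there are finitely many possibilities for its image. Hence $T$ is generated by at most $r$ subtori which are $k$-simple and have a non-trivial cocharacter of length bounded independently of $n$. These cocharacters are defined over $k_w$ for all $w\in W$, and $A_w$ has only finitely many cocharacters of bounded length. Allowing repetitions, we obtain $k$-simple tori $T_{n,1},\dots,T_{n,r^2}$ generating $H_n$, and a compact set $\mathcal K$ independent of $n$, with the following property: for each $w\in W$, every $T_{n,j}$ has a non-trivial cocharacter $\lambda$ over $k_w$ with $g_n^{-1}\lambda(\pi_w)g_n\in\mathcal K$.

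Divide $W$ into blocks $W_1,\dots,W_{r^2}$ of $r$ places each, and let $W_{>j}$ be the union of the $W_i$ with $i>j$. We prove the following statement by induction on $j$; the case $j=r^2$ is the proposition.

\smallskip
$(P_j)$ \emph{There is $R_j$ such that for every $\epsilon>0$, all large $n$ and all $h\in\prod_{w\in W_{>j}}H_n(k_w)$, the set $\cL(hg_n;R_j,\epsilon)$ has a member stable under $T_{n,1},\dots,T_{n,j}$.}
\smallskip

For $j=0$ take $R_0=2R$ with $R$ as in Lemma \ref{ratner}. Suppose that $\cL(h_ng_n;R_0,\epsilon)=\emptyset$ along a subsequence. We may assume that $\gamma_nh_ng_n\to g$ with $\gamma_n\in G(k)$. Choose $\xi_n\in\Lie H'_{n,v}$ tending to $\nu$, and fix $\sigma\in k_v$. In a faithful representation the matrices $\sigma\xi_n$ are bounded and their eigenvalues tend to $0$. So for large $n$ the series $\exp(\sigma\xi_n)$ converges to an element of $H'_{n,v}(k_v)$, and these elements tend to $\exp(\sigma\nu)$. Since $h_ng_n\exp(\sigma\xi_n)\in H_n(\A_k)g_n$, condition iii) gives $g\exp(\sigma\nu)\notin G(k)K$. By Lemma \ref{ratner} there is $\fl\in\cL(g;R,0)$. Then $\gamma_n^{-1}\fl\in\cL(h_ng_n;R_0,\epsilon)$ for large $n$, a contradiction.

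Assume $(P_{j-1})$ and let $h\in\prod_{w\in W_{>j}}H_n(k_w)$. Apply Lemma \ref{hex} to the places of $W_j$, the point $hg_n$, the torus $T_{n,j}$ and the set $\mathcal S$ of linear subspaces stable under $T_{n,1},\dots,T_{n,j-1}$. The condition on $\mathcal K$ holds because $h$ is trivial at the places of $W_j$. The condition on $\mathcal S$ is $(P_{j-1})$ for the elements $a^mh$. The constants in Lemma \ref{hex} depend neither on $n$ nor on $h$, so we obtain $(P_j)$.
\end{proof}

\section{Proof of main theorem}

Let $f:X\to\mathbb A^1$ be a pencil of homogeneous spaces of $G$ with generic fibre $X_\eta$. We no longer assume that $G(k_\infty)$ is compact. We use the following known results, in which no isotropy is required.

$\bullet$ The groups $\Br(X_\eta)/\Br(k(t))$ and $\Br(X)/\Br(k)$ are finite. For $\tau$ in a Hilbert subset of $U(k)$, specialization maps the first one isomorphically onto $\Br(X_\tau)/\Br(k)$ (see \S1 and \S2 of \cite{CTH}).

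$\bullet$ If $Y$ is a homogeneous space of $G$ with connected geometric stabilizers, then
\begin{equation}\label{orbit}
Y(\A_k)^{\Br}\subseteq G(\A_k)\cdot Y(k).
\end{equation}
Indeed, if the left side is non-empty then $Y(k)\neq\emptyset$ by \cite{Bo}, and the inclusion is then proved in \S3 of \cite{CTX} (see also Theorem 1.4 in \cite{BD}).

\smallskip
After shrinking $U$, we fix a finite subgroup $B\subset\Br(X_U)$ mapping onto $\Br(X_\eta)/\Br(k(t))$. We also fix integral models $\mathbf X^\circ\subseteq\mathbf X$ of $X^\circ\subseteq X$ outside a finite set of places. The next proposition is obtained by the method of \cite{Ha} and \cite{CTH}. We give the proof because we need to control a whole sequence of fibres.

\begin{prop}\label{fibre}
Let $(x_u)\in X(\A_k)^{\Br}_C$, and let $N$ be an open neighbourhood of its image in $X(\A_k^\infty)$. Suppose that $f$ is unbounded on $C_{v_0}$ for some $v_0\in\infty_k$. Then there is a finite set of places $\Sigma_0\supseteq\infty_k$ with the following property.

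Let $W'$ be a finite set of places outside $\Sigma_0$, and let $z_u\in\mathbf X^\circ(O_u)$ for $u\in W'$. Then there are a finite set $\Sigma\supseteq\Sigma_0\cup W'$ and sequences $t_n\in U(k)$ and $y_n\in X_{t_n}(\A_k)^{\Br}\cap(C\times N)$ such that

i) $|t_n|_{v_0}\to\infty$;

ii) $y_{n,u}$ converges in $X^\circ(k_u)$ for $u\in\Sigma\setminus\{v_0\}$, and the limit is $z_u$ for $u\in W'$;

iii) $y_{n,u}\in\mathbf X^\circ(O_u)$ for $u\notin\Sigma$.
\end{prop}

\begin{proof}
Let $P_i$ be the monic irreducible polynomials defining $\mathbb A^1\setminus U$. Let $k_i=k(\theta_i)$ with $P_i(\theta_i)=0$, and let $Z_i$ be the fibre of $X^\circ$ over $P_i$. The residues of $B$ along $Z_i$ define a connected abelian \'etale cover of $Z_i$ with group $\Gamma_i$, and we regard them as maps $\partial_i:B\to\Hom(\Gamma_i,\Q/\Z)$. Let $l_i$ be the field of constants of this cover and $\Gamma_i^0$ the kernel of $\Gamma_i\to\Gal(l_i/k_i)$. We add to $B$ the classes
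\begin{equation}\label{vert}
f^*\Cores_{k_i/k}(t-\theta_i,\chi),\qquad \chi\in\Hom(\Gal(l_i/k_i),\Q/\Z).
\end{equation}
This does not change the $\Gamma_i$. By purity, the common kernel of the $\partial_i$ is $B'=B\cap\Br(X)$.

Choose $\Sigma_0$ so large that the following conditions hold. The set $N$ contains a neighbourhood of the given point whose factors outside $\Sigma_0$ are $\mathbf X(O_u)$, and $B'$ vanishes on these factors. Outside $\Sigma_0$, the polynomial $\prod P_i$ is integral with unit discriminant, and $\mathbf X^\circ\to\mathbb A^1$ is smooth and surjective on $O_u$-points; this is possible by the Lang-Weil estimates. Finally, let $u\notin\Sigma_0$, $y\in\mathbf X^\circ(O_u)\cap X_U(k_u)$ and $\alpha\in B$. Then, with a suitable sign convention for residues,
\begin{equation}\label{res}
\inv_u\alpha(y)=\sum_i u\big(P_i(f(y))\big)\,\partial_i\alpha(\Frob_{\bar y})
\end{equation}
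(see Corollaire 2.4.3 in \cite{Ha}). At most one of the valuations is non-zero, and then the reduction $\bar y$ is an $\mathbb F_u$-point of the model $\mathbf Z_i$ of $Z_i$, with Frobenius element $\Frob_{\bar y}\in\Gamma_i$.

The set $X_U(k_{v_0})\cap C_{v_0}$ has finitely many connected components, so $f$ is unbounded on one of them, say $C'$. Replace $x_{v_0}$ by a point of $C'$, and move the other $x_u$ with $u\in\Sigma_0$ slightly so that they lie in $X_U$. Put $x_{n,u}=x_u$ for $u\in\Sigma_0$. For $u\in W'$, choose $x_{n,u}\in\mathbf X^\circ(O_u)\cap X_U(k_u)$ tending to $z_u$ so that $\inv_u\alpha(x_{n,u})$ is independent of $n$ for each $\alpha\in B$. The character
$$\alpha\mapsto\sum_{u\in\Sigma_0\cup W'}\inv_u\alpha(x_{n,u})$$
of $B$ vanishes on $B'$. So it equals $\alpha\mapsto\sum_i\partial_i\alpha(\gamma_i)$ for some $\gamma_i\in\Gamma_i$. By the theorems of Chebotarev and Lang-Weil, there are distinct new places $u_i$ such that $-\gamma_i$ is the Frobenius element of an $\mathbb F_{u_i}$-point of $\mathbf Z_i$. Lift this point to a point of $\mathbf X^\circ(O_{u_i})$ at which $P_i(f)$ has valuation $1$, and call the lift $x_{n,u_i}$ for all $n$. Let $\Sigma=\Sigma_0\cup W'\cup\{u_i\}_i$. By (\ref{res}),
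\begin{equation}\label{zero}
\sum_{u\in\Sigma}\inv_u\alpha(x_{n,u})=0\qquad\text{for all }\alpha\in B.
\end{equation}

Choose further distinct places $u_i'\notin\Sigma$ which split completely in $l_i$. If they are large enough, the Frobenius elements of the $\mathbb F_{u_i'}$-points of $\mathbf Z_i$ over any root of $P_i$ run exactly through $\Gamma_i^0$. Now fix $n$. By \cite{Ek}, membership in the Hilbert set is ensured by congruence conditions at finitely many other places. By strong approximation for $\mathbb A^1$, we find $t_n$ in the Hilbert set which is integral outside $\Sigma$, is as close as we wish to $f(x_{n,u})$ for $u\in\Sigma\setminus\{v_0\}$, and satisfies
$$u_i'(P_i(t_n))=1,\qquad t_n\in f(C'),\qquad |t_n|_{v_0}>n.$$
The last two conditions can be met because $f(C')$ contains a half-line if $v_0$ is real and is cofinite if $v_0$ is complex.

Choose $y_{n,u}\in X_{t_n}(k_u)$ very close to $x_{n,u}$ for $u\in\Sigma\setminus\{v_0\}$, in $C'$ for $u=v_0$, and in $\mathbf X^\circ(O_u)$ for $u\notin\Sigma$. By (\ref{res}) and (\ref{zero}),
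$$\sum_u\inv_u\alpha(y_{n,u})=\sum_i\partial_i\alpha(\beta_i),\qquad\text{where}\quad\beta_i=\sum_{u\notin\Sigma}u(P_i(t_n))\Frob_{\bar y_{n,u}}\in\Gamma_i.$$
For the classes (\ref{vert}) the left side is zero by the reciprocity law. Hence $\beta_i\in\Gamma_i^0$, and we can make $\beta_i=0$ by changing $y_{n,u_i'}$ inside its fibre. Then $y_n$ is orthogonal to $B$, and therefore to $\Br(X_{t_n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) $\Rightarrow$ (b). Suppose that $\phi\in k[X]$ is non-constant and bounded on $C$. Since $\Br(X)/\Br(k)$ is finite, there is a non-empty compact open $N\subset X(\A_k^\infty)$ with $C\times N\subseteq X(\A_k)^{\Br}$. The values of $\phi$ on $X(k)\cap(C\times N)$ lie in a compact subset of $\A_k$, so there are finitely many of them. The points of $N$ at which $\phi$ avoids these values at a chosen finite place form a non-empty open set. This set does not meet $X(k)\cap C$, against (a).

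(b) $\Rightarrow$ (c). The function $f$ is not constant, so it is unbounded on $C$. Suppose that $G(k_\infty)$ is compact and that $X\to Y$ is an equivariant morphism to an affine homogeneous space. It is surjective. The set $Y(k_\infty)$ is a finite union of $G(k_\infty)$-orbits, hence compact. So (b) gives $k[Y]=k$, and $Y$ is a point.

(c) $\Rightarrow$ (a). Let $N$ be a compact open subset of $X(\A_k^\infty)$ such that $C\times N$ meets $X(\A_k)^{\Br}$. Suppose that $C\times N$ contains no rational point. It is stable under $K=G(k_\infty)\times K_f$ for some compact open subgroup $K_f$ of $G(\A_k^\infty)$. Choose $v_0\in\infty_k$ with $f$ unbounded on $C_{v_0}$. Let $t_n$ and $y_n$ be given by Proposition \ref{fibre}, for a set $W'$ and points $z_u$ to be specified. By (\ref{orbit}) there are $g_n\in G(\A_k)$ such that
$$x_n=g_ny_n\in X_{t_n}(k).$$
Let $H_n=H_{x_n}$. If $hg_n=\gamma\kappa$ with $h\in H_n(\A_k)$, $\gamma\in G(k)$ and $\kappa\in K$, then $\gamma^{-1}x_n=\kappa y_n$ is a rational point in $C\times N$. Therefore
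\begin{equation}\label{miss}
H_n(\A_k)g_n\cap G(k)K=\emptyset\qquad\text{for all }n.
\end{equation}
If $G(k_\infty)$ is not compact, then $G(k)K=G(\A_k)$ by strong approximation, and we have a contradiction already for $W'=\emptyset$.

Assume from now on that $G(k_\infty)$ is compact. The hypotheses of section 2 hold, possibly after replacing $t$ by $-t$. By Proposition \ref{growth} there are $z\in X^\circ(\bar k)$ and a non-zero nilpotent $\nu\in\fh_z$. Choose also $z'\in X_U(\bar k)$ and a maximal torus $A$ of $H_{z'}$. Let $F/k$ be a finite extension over which $z$, $\nu$, $z'$ and $A$ are defined and $A$ is split. Choose a place $v$ and a set $W$ of $(\dim G)^3$ other places, all outside $\Sigma_0$ and lying over large primes which split completely in $F$. Embedding $F$ in the completions, we get $k_v=\Q_p$, $z\in\mathbf X^\circ(O_v)$ and $z'\in\mathbf X^\circ(O_w)$ for $w\in W$. We take
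$$W'=W\cup\{v\},\qquad z_v=z,\qquad z_w=z'\quad(w\in W).$$
After passing to a subsequence and changing the sign of $t$ if necessary, we have $t_n\to+\infty$ in $k_{v_0}$. Replacing $(x_n,g_n)$ by $(\gamma x_n,\gamma g_n)$ with suitable $\gamma\in G(k)$, we may assume $g_n\in\mathcal F$.

The stabilizer of $y_{n,u}$ is $g_{n,u}^{-1}H_ng_{n,u}$. So for large $n$ the three conditions of Proposition \ref{dense} hold, by Lemma \ref{open} i), Lemma \ref{open} iii) and (\ref{miss}) respectively. By that proposition and (\ref{north}), we may assume that all $H_n$ stabilize one subspace $\fl$. The reductive group $H_n$ is $k$-anisotropic, so it has no non-trivial $k$-character and fixes $\omega_\fl$. Let $V$ be the $G$-stable complement of the invariants in $\bigwedge^{\dim\fl}\fg$, and let $\omega$ be the component of $\omega_\fl$ in $V$. Then $\omega$ is fixed by $H_n$, and $\omega\neq0$ because $\fl$ is not an ideal.

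Let $s_1,\dots,s_e$ be the basis of $M(V)$ given by Lemma \ref{red}. By Lemma \ref{cov} one has $\omega=\sum_ia_{n,i}s_i(x_n)$ with $a_{n,i}\in k$. Hence
\begin{equation}\label{key}
g_{n,u}^{-1}\omega=\sum_ia_{n,i}\,s_i(y_{n,u})\qquad\text{for every place }u.
\end{equation}
As $n$ varies, the left side is bounded at every place and integral outside a fixed finite set of places. For $u\neq v_0$ the points $y_{n,u}$ stay in a compact subset of $X^\circ(k_u)$, on which the $s_i$ are linearly independent. So the $a_{n,i}$ are bounded in $k_u$. For almost all $u$, the $s_i$ are integral on $\mathbf X^\circ$ and remain linearly independent at every point of its reduction. By Proposition \ref{fibre} iii), the $a_{n,i}$ are thus integral outside a fixed finite set of places.

At the place $v_0$, equation (\ref{key}) and Lemma \ref{red} give
$$q(\omega)\geq c\sum_ia_{n,i}^2\,t_n^{d_i}$$
for large $n$. All the $d_i$ are positive by Proposition \ref{growth}, so $a_{n,i}\to0$ in $k_{v_0}$. By the product formula, $a_{n,i}=0$ for all $i$ and all large $n$. This gives $\omega=0$, a contradiction.
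\end{proof}

\section{Two examples}

In our first example the stabilizers are maximal tori of arbitrary rank. A matrix is called regular if its minimal polynomial equals its characteristic polynomial.

\begin{exa}\label{herm}
Let $k$ be totally real, $E/k$ a totally imaginary quadratic extension, and $h$ a totally positive definite Hermitian form of rank $n\geq2$ over $E$. Let $P(t,T)\in k[t,T]$ be monic of degree $n$ in $T$ and separable, with doubly transitive Galois group over $\bar k(t)$. Let $X$ be the $k$-variety of pairs $(t,A)$ such that $A$ is regular, self-adjoint for $h$, and
$$\det(T-A)=P(t,T).$$
Then $X$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_k$ on every connected component of $X(k_\infty)$ on which $t$ is unbounded.
\end{exa}

\begin{proof}
Let $G=\mathrm{SU}(h)$ act by conjugation. Over $\bar k$ this is the action of $\mathrm{SL}_n$ on regular matrices. On these the characteristic polynomial is a smooth surjective map whose fibres are single orbits. So $X$ is a pencil of homogeneous spaces, and its generic stabilizer is a maximal torus.

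Suppose that $\psi:X\to Y$ is an equivariant morphism to a homogeneous space of positive dimension. Let $x\in X(\bar k(t))$ be given by the companion matrix of $P$. The Lie algebra of the stabilizer of $\psi(x)$ is defined over $\bar k(t)$ and contains the Cartan subalgebra $\fh_x$. It is therefore the sum of $\fh_x$ and a Galois stable set of root spaces. The Galois group is transitive on the roots of $\mathfrak{sl}_n$ and $\dim Y>0$, so this set is empty. Hence the stabilizers in $Y$ contain no non-trivial unipotent element. On the other hand $P(t_0,T)$ has a multiple root for some $t_0\in\bar k$, because the affine line over $\bar k$ is simply connected. A regular matrix with this characteristic polynomial commutes with a non-trivial unipotent element. This contradiction proves condition (c) of Theorem \ref{main}.
\end{proof}

A component as in Example \ref{herm} exists as soon as $X(k_\infty)\neq\emptyset$ and, at one real place, all roots of $P(t,T)$ are real for large $t$. This is the case for $P=T^3-tT-1$.

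The second example shows that it is not enough for $f$ to be unbounded and to have a degenerate fibre.

\begin{exa}\label{contre}
Let $n\geq5$, and let $X$ be the $k$-variety of triples $(t,x,y)\in\mathbb A^1\times\mathbb A^n\times\mathbb A^n$ with $y\neq0$ and
$$\sum_i x_i^2=1,\qquad\sum_i x_iy_i=0,\qquad\sum_i y_i^2=t.$$
Then $X$ satisfies strong approximation with Brauer-Manin obstruction off $\infty_k$ if and only if $k$ is not totally real.
\end{exa}

\begin{proof}
By Witt's theorem, $X$ is a pencil of homogeneous spaces of $G=\mathrm{Spin}_n$ with generic stabilizer $\mathrm{Spin}_{n-2}$. It has rational points, $X(k_\infty)$ is connected, and $t$ is unbounded on it. If $k$ has a complex place, then $G(k_\infty)$ is not compact and condition (c) holds. If $k$ is totally real, then $x_1$ is bounded and condition (b) fails.
\end{proof}

\end{document}
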